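# A short proof of the Solomon Mackey formula for graded bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg proved a composition formula for permuted descent operators on an arbitrary graded bialgebra, using thirteen lemmas. We give a self-contained proof in two short steps. The projections $p_n$ onto the graded components are not morphisms, but their generating function $\theta_r=\sum_n r^np_n$ is. For morphisms, the composition formula has a single term. Grinberg's formula then follows from $\theta_s\theta_t=\theta_{st}$ by comparing coefficients. The same argument answers his question about bialgebras with an involution.

## 1. The theorem

Let $\mathbf k$ be a commutative ring and $H=\bigoplus_{n\ge0}H_n$ a graded $\mathbf k$-bialgebra, with no Koszul signs. We do not assume that $H$ is connected, commutative, cocommutative or free as a module. Let $p_n\colon H\to H$ be the projection onto $H_n$. Write $\mathbb N=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$.

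Define the iterated coproducts by $\Delta^{[0]}=\epsilon$ and $\Delta^{[k+1]}=(\mathrm{id}\otimes\Delta^{[k]})\Delta$, and write
$$\Delta^{[k]}(x)=\sum x_{(1)}\otimes\cdots\otimes x_{(k)}.$$
For $\sigma\in\mathfrak S_k$ and linear maps $f_1,\dots,f_k\colon H\to H$, define the linear map $\langle f_i\rangle_\sigma=\langle f_1,\dots,f_k\rangle_\sigma$ by
$$\langle f_i\rangle_\sigma(x)=\sum f_1(x_{(\sigma(1))})\cdots f_k(x_{(\sigma(k))}).$$
For $k=0$ this is $x\mapsto\epsilon(x)1$. In this notation, Grinberg's operator $p_{\alpha,\sigma}=m^{[k]}\circ P_\alpha\circ\sigma^{-1}\circ\Delta^{[k]}$, for $\alpha\in\mathbb N^k$, is
$$p_{\alpha,\sigma}=\langle p_{\alpha_1},\dots,p_{\alpha_k}\rangle_\sigma .$$

We read a $k\times\ell$ array as a list row by row, so the entry $(i,j)$ has position $\ell(i-1)+j$. For $\sigma\in\mathfrak S_k$ and $\tau\in\mathfrak S_\ell$, define $\tau[\sigma]\in\mathfrak S_{k\ell}$ by
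$$\tau[\sigma]\colon\ \ell(i-1)+j\ \longmapsto\ k(\tau(j)-1)+\sigma(i)\qquad(i\in[k],\ j\in[\ell]).$$
This is a permutation, since each of the two expressions runs once through $[k\ell]$.

**Theorem 1** (Grinberg [G, Theorem 1.19]). *For all $k,\ell\in\mathbb N$, $\alpha\in\mathbb N^k$, $\beta\in\mathbb N^\ell$, $\sigma\in\mathfrak S_k$ and $\tau\in\mathfrak S_\ell$,*
$$p_{\alpha,\sigma}\circ p_{\beta,\tau}=\sum_{\gamma\in M(\alpha,\beta)}p_{\gamma,\tau[\sigma]},$$
*where $M(\alpha,\beta)$ is the set of matrices in $\mathbb N^{k\times\ell}$ with row sums $\alpha$ and column sums $\beta$.*

### Previous results

Patras [Pat, Théorème II.7] proved the formula for connected bialgebras that are commutative or cocommutative. There the permutations can be dispensed with, and the formula generalizes Solomon's Mackey formula [S] for the symmetric group. The ungraded case $H=H_0$ is due to Pirashvili [Pir] and to Kashina, Sommerhäuser and Zhu [KSZ, §1.3]. Aguiar and Mahajan [AM] have an analogue for bimonoids over a hyperplane arrangement.

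The only proof of the general statement that I know of is Grinberg's [G, §§1.5–1.7]. It moves the projections past products, coproducts and permutations, and then collapses a sum over pairs of matrices.

### What is new

The contribution of this note is a proof of Theorem 1 in which no projection is moved past anything. It derives the full graded formula from a one-term identity that involves no grading. The same proof gives Theorem 2 below, which answers [G, Question 1.35].

Both steps have precedents. The calculation in Step 1, with all maps equal to the identity, is the one in [KSZ, §1.3], where it is credited to Schauenburg. In the commutative or cocommutative setting, the generating functions of Step 2 are familiar from products of alphabets for noncommutative symmetric functions [KLT] and from biased riffle shuffles [F]. The observation here is that morphisms can be inserted into Schauenburg's calculation at no cost, and that this suffices for the general theorem. No result of these papers is used below.

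## 2. The rules of Sweedler notation

We need only the bialgebra axioms and the definition of a coalgebra morphism, in their usual iterated forms.

* **(A)** $\Delta^{[k]}\colon H\to H^{\otimes k}$ is an algebra morphism.
* **(B)** $\Delta^{[k]}g=g^{\otimes k}\Delta^{[k]}$ for every coalgebra morphism $g\colon H\to H$.
* **(C)** $(\Delta^{[k]})^{\otimes\ell}\Delta^{[\ell]}=\Delta^{[k\ell]}$. That is, $x_{(b)(a)}$ may be replaced by $x_{(k(b-1)+a)}$, for all $a\in[k]$ and $b\in[\ell]$, in any Sweedler sum that is multilinear in these factors.

For completeness, here are the proofs. Rule (A) holds because tensor products and composites of algebra morphisms are algebra morphisms. Rule (B) follows by induction from $\epsilon g=\epsilon$ and $\Delta^{[k+1]}g=(g\otimes\Delta^{[k]}g)\Delta$. For (C), first note that
$$(\Delta^{[a]}\otimes\Delta^{[b]})\Delta=\Delta^{[a+b]}.\tag{1}$$
For $a=0$ this is the counit axiom. The induction step is coassociativity, which gives $(\Delta^{[a+1]}\otimes\Delta^{[b]})\Delta=\bigl(\mathrm{id}\otimes(\Delta^{[a]}\otimes\Delta^{[b]})\Delta\bigr)\Delta$. Then (C) follows by induction on $\ell$, using (1) with $(a,b)=(k,k\ell)$.

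## 3. Proof of Theorem 1

Products are taken in increasing order of the index. Empty products are $1$, so the cases $k=0$ and $\ell=0$ are included.

### Step 1. Morphisms

*On any bialgebra over any commutative ring, let $f_1,\dots,f_k$ be algebra endomorphisms and $g_1,\dots,g_\ell$ coalgebra endomorphisms. Then*
$$\langle f_i\rangle_\sigma\circ\langle g_j\rangle_\tau=\langle f_i\circ g_j\rangle_{\tau[\sigma]}.\tag{2}$$

Put $y=\langle g_j\rangle_\tau(x)=\sum\prod_{j}g_j(x_{(\tau(j))})$. By (A) and (B), and because $H^{\otimes k}$ multiplies componentwise,
$$\Delta^{[k]}(y)=\sum\prod_{j=1}^{\ell}\Delta^{[k]}\bigl(g_j(x_{(\tau(j))})\bigr)=\sum\bigotimes_{a=1}^{k}\ \prod_{j=1}^{\ell}g_j\bigl(x_{(\tau(j))(a)}\bigr).\tag{3}$$
Hence, by the multiplicativity of each $f_i$ and by (C),
$$\langle f_i\rangle_\sigma(y)=\sum\prod_{i=1}^{k}f_i\Bigl(\prod_{j=1}^{\ell}g_j\bigl(x_{(\tau(j))(\sigma(i))}\bigr)\Bigr)=\sum\prod_{i=1}^{k}\prod_{j=1}^{\ell}(f_i\circ g_j)\bigl(x_{(k(\tau(j)-1)+\sigma(i))}\bigr).\tag{4}$$
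The last expression is $\langle f_i\circ g_j\rangle_{\tau[\sigma]}(x)$ by definition. This proves (2).

### Step 2. Coefficients

Extend scalars to the polynomial ring $R=\mathbf k[s_1,\dots,s_k,t_1,\dots,t_\ell]$, and extend all maps $R$-linearly. For $r\in R$, put $\theta_r=\sum_n r^np_n$. This map multiplies each element of $H_n$ by $r^n$. The product, unit, coproduct and counit preserve total degree, and $r^ar^b=r^{a+b}$. So $\theta_r$ is an endomorphism of the $R$-bialgebra $R\otimes H$. Also $\theta_r\circ\theta_{r'}=\theta_{rr'}$. Thus (2) gives
$$\langle\theta_{s_i}\rangle_\sigma\circ\langle\theta_{t_j}\rangle_\tau=\langle\theta_{s_it_j}\rangle_{\tau[\sigma]}.$$
Evaluate at $x\in H$ and expand each bracket by multilinearity:
$$\sum_{\alpha\in\mathbb N^k,\ \beta\in\mathbb N^\ell}s^\alpha t^\beta\;p_{\alpha,\sigma}\bigl(p_{\beta,\tau}(x)\bigr)=\sum_{\gamma\in\mathbb N^{k\times\ell}}\Bigl(\prod_{i,j}(s_it_j)^{\gamma_{ij}}\Bigr)\,p_{\gamma,\tau[\sigma]}(x).$$
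Both sides are polynomials with coefficients in $H$, since a tensor has only finitely many nonzero multihomogeneous components. The monomial $\prod_{i,j}(s_it_j)^{\gamma_{ij}}$ equals $s^\alpha t^\beta$ exactly when $\gamma\in M(\alpha,\beta)$. Comparing coefficients of $s^\alpha t^\beta$ proves the theorem. $\qquad\blacksquare$

## 4. Comparison with the original proof

The thirteen lemmas used in [G] fall into three groups.

| Lemmas of [G] | Role there | Here |
|---|---|---|
| 1.22, 1.23, 1.28, 1.29, 1.33, 1.34 | Move projections past permutations, products, coproducts and one another, tracking multidegrees | Not needed. The grading enters only through the morphisms $\theta_r$. |
| 1.24–1.27 | Construct three auxiliary permutations, commute them with tensor maps, and factor $\tau[\sigma]$ into them | Not needed. The definition of $\tau[\sigma]$ appears as the subscript in (4). |
| 1.30–1.32 | Iterate the bialgebra axioms | Associativity and rules (A) and (C), proved in Section 2. |

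The saving in the second row comes from computing with elements, as in [KSZ].

The saving in the first row is independent of notation. The original proof produces one matrix of degrees from the product and another from the coproduct. It transports them through the permutations, shows that a pair contributes only if its members agree after permuting rows by $\sigma$, and reindexes the sum. In our proof, the bialgebra calculation is finished before any degree is mentioned. Only one matrix occurs, and the conditions on its rows and columns say that two monomials are equal.

## 5. Bialgebras with an involution

Pang [Pan, §2.2] extended Patras's formula to commutative or cocommutative Hopf algebras with a graded involution $\omega$. The involution may preserve or reverse the product, and may preserve or reverse the coproduct. Grinberg [G, Question 1.35] asks whether Theorem 1 has a similar extension. The proof above gives one.

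Fix $I\subseteq[k]$ and $J\subseteq[\ell]$. List the cells of a $k\times\ell$ array row by row, but now read the rows in $I$ from right to left. Let $\pi\in\mathfrak S_{k\ell}$ send the position of $(i,j)$ in this list to
$$k(\tau(j)-1)+\begin{cases}\sigma(i)&\text{if }j\notin J,\\ k+1-\sigma(i)&\text{if }j\in J.\end{cases}$$
Algebra antimorphisms are understood to preserve the unit, and coalgebra antimorphisms the counit.

**Theorem 2.** *Let $H,\alpha,\beta,\sigma,\tau$ be as in Theorem 1, and let $f_1,\dots,f_k,g_1,\dots,g_\ell$ be degree-preserving linear endomorphisms of $H$. Suppose that*

* *$f_i$ is an algebra morphism for $i\notin I$ and an algebra antimorphism for $i\in I$;*
* *$g_j$ is a coalgebra morphism for $j\notin J$ and a coalgebra antimorphism for $j\in J$.*

*Then, with the entries on the right listed in the order just described,*
$$\langle f_i\circ p_{\alpha_i}\rangle_\sigma\circ\langle g_j\circ p_{\beta_j}\rangle_\tau=\sum_{\gamma\in M(\alpha,\beta)}\langle f_i\circ g_j\circ p_{\gamma_{ij}}\rangle_\pi .$$

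*Proof.* A coalgebra antimorphism $g$ satisfies $\Delta^{[n+1]}(g(z))=\sum g(z_{(2)})\otimes\Delta^{[n]}(g(z_{(1)}))$. By induction and (1), it therefore satisfies
$$\Delta^{[k]}(g(z))=\sum g(z_{(k)})\otimes\cdots\otimes g(z_{(1)}).$$
So Step 1 changes in two places. In (3), the subscript $a$ becomes $k+1-a$ when $j\in J$. In (4), applying $f_i$ reverses the product over $j$ when $i\in I$. By the definition of $\pi$, the result is
$$\langle f_i\rangle_\sigma\circ\langle g_j\rangle_\tau=\langle f_i\circ g_j\rangle_\pi .$$
Apply this identity over $R$ to the maps $f_i\circ\theta_{s_i}$ and $g_j\circ\theta_{t_j}$, which satisfy the same hypotheses. Since $g_j$ preserves degree, it commutes with $\theta_{s_i}$. Therefore
$$\langle f_i\circ\theta_{s_i}\rangle_\sigma\circ\langle g_j\circ\theta_{t_j}\rangle_\tau=\langle f_i\circ g_j\circ\theta_{s_it_j}\rangle_\pi .$$
Compare coefficients of $s^\alpha t^\beta$ as in Step 2. $\qquad\blacksquare$

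Now take each $f_i$ and each $g_j$ in $\{\mathrm{id},\omega\}$. Each $f_i\circ g_j$ then lies in $\{\mathrm{id},\omega\}$ as well. Thus Theorem 2 is a composition law for the permuted versions of Pang's operators. It holds on every graded bialgebra and for all four kinds of involution.
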